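\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[linktocpage=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\gb}{\bar\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kin}{\mathcal{K}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Mp}{M_{\rm Pl}}

\begin{document}

\begin{center}
{\Large\bf Reaching DBI Genesis from a Causal Vacuum\\[2mm] in a Conformally Invariant Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
A probe brane rolling as $1/t$ in AdS$_5$ realizes the pseudo-conformal universe, and with galileon terms it can violate the null energy condition. In the known conformal models, no ghost-free solution connects this Genesis phase to the Poincar\'e vacuum, and the vacuum is either unstable or admits superluminal weak fields. We remove both defects while keeping all fifteen conformal symmetries, by letting the couplings depend on the position of the brane along a compact direction. In this class of theories, a ghost-free $1/t$ solution can be reached from a causal vacuum, stably and subluminally, if and only if the tadpole coefficient is positive. We also prove that the $1/t$ solution attracts small inhomogeneous perturbations at the non-linear level. As a consequence, Genesis develops without sources from localized data that satisfy the null energy condition. The analysis is classical, and gravity is treated in the decoupling limit.
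\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Scale invariant primordial perturbations do not require a period of inflation. They also arise in nearly flat space-time when a conformal field theory develops a background $\phi\sim 1/t$, which breaks its symmetries as
\begin{equation}
so(4,2)\longrightarrow so(4,1)\,.
\end{equation}
Fields of weight zero then behave as they would in de Sitter space~\cite{Rubakov09,Genesis,HK}. If the background also violates the null energy condition (NEC), it drives the universe into expansion. This is Galilean Genesis~\cite{Genesis}. Because NEC violation is usually accompanied by instability or superluminality~\cite{DGNR,NRT}, it is important to know whether this phase can be reached from an ordinary vacuum.

Hinterbichler, Joyce, Khoury and Miller~\cite{HJKM1} realized both scenarios on a Dirac--Born--Infeld (DBI) brane in AdS$_5$. They showed that the $1/t$ solution has strictly subluminal fluctuations and is an attractor at linear order, and they obtained the weight-0 field from an extra circle. Their Genesis model, however, has a ghost around its Poincar\'e vacuum. Using all five DBI galileons, the same authors later found models with a stable vacuum~\cite{HJKM2}. Two defects remained. Weak fields around that vacuum propagate superluminally, and Rubakov~\cite{Rubakov13} showed that in any dilatation-invariant single-field theory with second order equations, a ghost region separates the vacuum from Genesis.

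Two ways around Rubakov's obstruction are known. Elder, Joyce and Khoury~\cite{EJK} built a stable, subluminal interpolating solution by breaking dilatations and special conformal transformations explicitly. Rubakov~\cite{Rubakov13} let the couplings of a dilatation-invariant model depend on a second field. In his scenario that field is a prescribed background held in place by a source, and the initial data already violate the NEC. To our knowledge, no conformally invariant theory was known to interpolate between a vacuum and Genesis, or to combine Genesis with a vacuum free of weak-field superluminality.

In this paper we construct theories that do both. We adopt Rubakov's idea of field-dependent couplings, and make the new field a dynamical coordinate of the brane. The bulk is AdS$_5\times T^2$, with angles $\psi$ and $\theta$, and the action is
\begin{align}
S=\int\dd^4x\,\bigg\{&\frac q4\,\phi^4-\sqrt{-\det\left(g_{\mu\nu}+\del_\mu\psi\del_\nu\psi+\del_\mu\theta\del_\nu\theta\right)}\nonumber\\
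&+\sqrt{-g}\,\Big[-V(\psi)+\sum_{j=1}^3b_j(\psi)\,e_j(K)\Big]\bigg\}\,.
\label{action}
\end{align}
Here $g_{\mu\nu}$ and $K_{\mu\nu}$ are the induced metric and extrinsic curvature of the brane projected to AdS$_5$, and $e_j$ is the $j$th elementary symmetric polynomial of $K^\mu{}_\nu$. For any smooth $V$ and $b_j$, the action has the sixteen symmetries of the AdS$_5\times S^1$ model of~\cite{HJKM1}: the conformal algebra, under which $\psi$ and $\theta$ have weight zero, and shifts of $\theta$. Freezing the angles gives the general conformal DBI galileon, which we review in Sec.~\ref{review}.

We call a solution {\it healthy} if its fluctuations have no ghost, no gradient instability and no superluminal mode. Our main result is the following. Take any conformal DBI galileon with a ghost-free $1/t$ solution. {\it The condition $q>0$ is necessary and sufficient for the existence of functions $V$ and $b_j$ such that:}
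\begin{enumerate}
\item[(a)] {\it the action~\eqref{action} reduces to the given theory at some $\psi=\bar\psi$, up to a positive overall factor;}
\item[(b)] {\it it has a Poincar\'e vacuum around which all weak-field solutions are healthy;}
\item[(c)] {\it it has a solution, healthy at all times, which approaches that vacuum (up to a dilatation) in the far past and the given $1/t$ solution at late times.}
\end{enumerate}
Necessity is proved in Sec.~\ref{theory}, and sufficiency in Sec.~\ref{interp}. In our construction the theory near the vacuum is exactly the pure DBI action, so it is causal for strong fields as well. The final sound speed can be arbitrarily small. All the Genesis models of~\cite{HJKM2} have $q>0$, so each of them can be reached.

An interpolating solution is of little use if it needs finely tuned data. For galileon Genesis, the attractor property has been established for linear perturbations~\cite{Genesis,HJKM1} and among homogeneous solutions~\cite{Rubakov13,NK,AS}. In Sec.~\ref{attractor} we prove it for small inhomogeneous perturbations of the full non-linear equations, for every ghost-free $1/t$ solution of the DBI galileons. The closest earlier theorems are those of Wong~\cite{Wong}, for constant mean curvature hypersurfaces of Minkowski space, and of Kadar and Li~\cite{KL}, for semilinear equations such as that of the negative quartic model.

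In Sec.~\ref{local} we combine these results to produce Genesis from a compactly supported disturbance of the vacuum. We compute the pressure in Sec.~\ref{gravity} and describe the limits of our results in Sec.~\ref{conclusions}. Appendix~\ref{estimates} contains the non-linear estimates.

\section{Review of the Conformal DBI Galileons}
\label{review}

We write the AdS$_5$ metric as $\dd r^2+e^{2r}\eta_{\mu\nu}\dd x^\mu\dd x^\nu$ and place the brane at $e^r=\phi(x)$. Then~\cite{dRT,GHT}
\begin{equation}
g_{\mu\nu}=\phi^2\eta_{\mu\nu}+\frac{\del_\mu\phi\del_\nu\phi}{\phi^2}\,,\qquad
K_{\mu\nu}=\g\left(\phi^2\eta_{\mu\nu}-\frac{\del_\mu\del_\nu\phi}{\phi}+3\frac{\del_\mu\phi\del_\nu\phi}{\phi^2}\right),
\end{equation}
where $\g=(1+(\del\phi)^2/\phi^4)^{-1/2}$. By the Gauss equation, the five DBI galileons can be arranged as
\begin{equation}
S_{\rm gal}=\int\dd^4x\,\bigg\{\frac q4\,\phi^4+\sqrt{-g}\,\Big[-T+\sum_{j=1}^3b_je_j(K)\Big]\bigg\}\,,
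\label{single}
\end{equation}
with constant $q$, $T$ and $b_j$. This is~\eqref{action} at fixed angles, with $T=1+V$. In terms of the coefficients of~\cite{HJKM2},
\begin{equation}
q=-c_1\,,\quad T=c_2-12c_4\,,\quad b_1=9c_5-c_3\,,\quad b_2=-2c_4\,,\quad b_3=-6c_5\,.
\label{dictionary}
\end{equation}
With their vacuum condition, the forward-limit positivity bound $C_3<3C_2$ imposed in~\cite{HJKM2} is precisely $q>0$.

For $\phi=\phi(t)$, the induced metric is $-\dd\tau^2+\phi^2\dd\vec x^{\,2}$, with $\dd\tau=\phi\,\dd t/\g$. Dots will denote $\tau$ derivatives. The expansion rate of the brane and its principal curvatures $\kappa_0,\dots,\kappa_3$ are given in terms of a rapidity $u$ by
\begin{equation}
H\equiv\dot r=\sinh u\,,\qquad\g=\cosh u\,,\qquad K^\mu{}_\nu={\rm diag}(\g+\dot u,\g,\g,\g)\,.
\label{kinematics}
\end{equation}
We regard $H^2=\g^2-1$ as a function of $\g$, use subscripts for partial derivatives, and define
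\begin{align}
\ell&=4b_1\g+6b_2\g^2+4b_3\g^3\,,\qquad\sigma=\tfrac14\ell_\g=b_1+3b_2\g+3b_3\g^2\,,\nonumber\\
F&=\g(\rho-\ell)+H^2\sigma-\frac q4\,,
\label{Fdef}
\end{align}
where $\rho=T$ for now. At fixed $\rho$ and $b_j$,
\begin{equation}
F_\g=\rho-\ell-2\g\sigma+H^2\sigma_\g\,,\qquad F_{\g\g}=H^2\sigma_{\g\g}-6\sigma\,.
\label{Fder}
\end{equation}

The following facts are special cases of formulas derived in Secs.~\ref{theory} and~\ref{gravity}. The conserved energy density is $\phi^4F$, and the kinetic term of fluctuations is proportional to $F_\g$. A Poincar\'e vacuum exists if $F(1)=0$. Each root $\gb>1$ of $F$ gives a solution
\begin{equation}
\bar\phi=\frac{\alpha}{(-t)}\,,\qquad\alpha=\frac{\gb}{\bar H}\,,
\label{scaling}
\end{equation}
with sound speed $1/\gb$. It is ghost-free if $F_\g(\gb)>0$, and it violates the NEC if $b_1>q/8$. For example,
\begin{equation}
q=4\,,\qquad T=51\,,\qquad(b_1,b_2,b_3)=(17,-4,0)
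\label{example}
\end{equation}
gives $F(2)=0$ and $F_\g(2)=3$, and hence a stable Genesis solution with sound speed $1/2$.

Rubakov's obstruction is now immediate. If $F(1)=F(\gb)=0$, then $F_\g$ cannot stay positive in between.

\section{DBI Galileons on AdS$_5\times T^2$}
\label{theory}

We return to~\eqref{action}. The tensors $N_0=\mathbf 1$ and $N_j=e_j\mathbf 1-KN_{j-1}$ are divergence-free by the Codazzi equation, and satisfy~\cite{Reilly}
\begin{gather}
\delta e_j={\rm tr}(N_{j-1}\delta K)\,,\qquad{\rm tr}\,N_{j-1}=(5-j)e_{j-1}\,,\nonumber\\
{\rm tr}(N_{j-1}K^2)=e_1e_j-(j+1)e_{j+1}\,.
\end{gather}
A normal displacement $\chi$ in AdS$_5$ gives $\delta g_{\mu\nu}=2\chi K_{\mu\nu}$ and $\delta K=-\nabla\nabla\chi+(\mathbf 1-K^2)\chi$, with one index raised. The corresponding field equation is
\begin{equation}
E_\chi\equiv q+\mathcal T^{\mu\nu}K_{\mu\nu}+\Omega-B=0\,,
\label{Echi}
\end{equation}
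where $\mathcal T^{\mu\nu}$ is the world-volume stress tensor of the determinant and potential terms, and
\begin{equation}
\Omega=\sum_jb_j\big[(j+1)e_{j+1}+(5-j)e_{j-1}\big]\,,\qquad B=\sum_jN_{j-1}^{\mu\nu}\nabla_\mu\nabla_\nu b_j\,.
\end{equation}
Constant $\theta$ always solves its own equation. In that case the $\psi$ equation is
\begin{equation}
E_\psi\equiv\nabla_\mu(\Gamma\nabla^\mu\psi)-V'+\sum_jb_j'e_j=0\,,\qquad\Gamma\equiv\left(1+g^{\mu\nu}\del_\mu\psi\del_\nu\psi\right)^{-1/2}.
\label{Epsi}
\end{equation}
The equations are of second order, also for non-constant $\theta$.

On a homogeneous background, $\mathcal T^\mu{}_\nu={\rm diag}(-\rho,w-\rho,w-\rho,w-\rho)$, with
\begin{equation}
\rho=\Gamma+V\,,\qquad w=\Gamma\dot\psi^2=\Gamma-\Gamma^{-1}\,.
\label{rhow}
\end{equation}
From now on we use this $\rho$ in~\eqref{Fdef}. The function $\Omega$ is symmetric in the $\kappa_a$ and affine in each of them, and it equals $4(\g\ell-H^2\sigma)$ at $K=\g\mathbf 1$. On~\eqref{kinematics} it follows that
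\begin{gather}
\Omega=4(\g\rho-F)-q+\dot u(\rho-F_\g)\,,\nonumber\\
\frac{\del\Omega}{\del\kappa_0}=\rho-F_\g\,,\qquad\frac{\del\Omega}{\del\kappa_1}=\rho-F_\g-\frac{\dot u}{3}F_{\g\g}\,.
\label{Omega}
\end{gather}
The Hessian of $b_j$ has the eigenvalue $-\ddot b_j$ once and $-H\dot b_j$ three times. Define
\begin{equation}
\mu=\dot b_1+3\g\dot b_2+3\g^2\dot b_3\,,\qquad\nu=\dot b_2+2\g\dot b_3\,.
\label{munu}
\end{equation}
Using $\dot\g=H\dot u$, and differentiating at fixed Hessians, we find
\begin{equation}
B=-\dot\mu-3H\mu\,,\qquad\frac{\del B}{\del\kappa_0}=-3H\nu\,,\qquad\frac{\del B}{\del\kappa_1}=-\dot\nu-2H\nu\,.
\label{B}
\end{equation}
The field equations therefore become
\begin{align}
E_\chi&=-4F-\dot uF_\g+3\g w+\dot\mu+3H\mu\,,\label{homchi}\\
\dot\psi E_\psi&=-\dot\rho-3Hw+\ell_\psi\dot\psi+\dot u\mu\,.
\end{align}
They combine into the conservation law for the energy density $\eps$,
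\begin{equation}
\eps\equiv\phi^4(F-H\mu)\,,\qquad\dot\eps=-\phi^4\big(HE_\chi+\g\dot\psi E_\psi\big)\,.
\label{energy}
\end{equation}

\subsection{Quadratic action for fluctuations}

Around any solution, the two-derivative part of the quadratic action for $\varphi^I=(\chi,\delta\psi,\delta\theta)$ is $-\frac12\int\sqrt{-g}\,Z^{\mu\nu}_{IJ}\del_\mu\varphi^I\del_\nu\varphi^J$. We read off $Z$ from the second derivatives in the linearized equations. For constant $\theta$, its non-zero entries are
\begin{align}
Z^{\mu\nu}_{\chi\chi}&=-\frac{\del E_\chi}{\del K_{\mu\nu}}\,,&Z^{\mu\nu}_{\chi\psi}=Z^{\mu\nu}_{\psi\chi}&=-\sum_jb_j'N^{\mu\nu}_{j-1}\,,\nonumber\\
Z^{\mu\nu}_{\psi\psi}&=\Gamma g^{\mu\nu}-\Gamma^3\nabla^\mu\psi\nabla^\nu\psi\,,&Z^{\mu\nu}_{\theta\theta}&=\Gamma^{-2}Z^{\mu\nu}_{\psi\psi}\,.
\label{symbol}
\end{align}
The fluctuations of $(\phi,\psi,\theta)$ at fixed $x^\mu$ are invertible algebraic combinations of the $\varphi^I$. Passing to them changes the symmetric matrix $Z(\xi)=Z^{\mu\nu}\xi_\mu\xi_\nu$ only by a congruence.

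We can now make our terminology precise. A solution is {\it healthy} at a point if
\begin{itemize}
\item $Z(\xi)$ is negative definite for every timelike $\xi$, and
\item in some Lorentz frame, $Z(\xi)$ is positive definite for every purely spatial $\xi\neq0$.
\end{itemize}
As in~\cite{HJKM1,HJKM2,EJK}, the light cone is that of $\eta_{\mu\nu}$. These conditions say that short-wavelength modes have positive energy, real frequency and speed at most one. The solution is {\it strictly healthy} if $Z(\xi)$ is also negative definite for null $\xi\neq0$. This is an open condition on the dilatation-invariant quantities
\begin{equation}
\psi\,,\qquad\frac{\del\phi}{\phi^2}\,,\qquad\frac{\del^2\phi}{\phi^3}\,,\qquad\frac{\del(\psi,\theta)}{\phi}\,,\qquad\frac{\del^2(\psi,\theta)}{\phi^2}\,.
\label{invariants}
\end{equation}

On a homogeneous background, $Z^\mu{}_\nu={\rm diag}(\Kin,\Gr,\Gr,\Gr)$, and strict health means $0<\Gr<\g^2\Kin$ as matrices. Equations~\eqref{Omega}, \eqref{B} and~\eqref{symbol} give
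\begin{align}
\Kin_{\chi\chi}&=F_\g-3H\nu\,,&\Gr_{\chi\chi}&=F_\g-w+\tfrac13\dot uF_{\g\g}-\dot\nu-2H\nu\,,\nonumber\\
\dot\psi\,\Kin_{\chi\psi}&=-\mu\,,&\dot\psi\,\Gr_{\chi\psi}&=-\mu-\dot u\nu\,,\nonumber\\
(\Kin_{\psi\psi},\Kin_{\theta\theta})&=(\Gamma^3,\Gamma)\,,&(\Gr_{\psi\psi},\Gr_{\theta\theta})&=(\Gamma,\Gamma^{-1})\,.
\label{KG}
\end{align}

\subsection{Causal vacua and the sign of the tadpole}
\label{vacua}

Suppose that $\phi=1$, $\psi=\psi_0$ is a vacuum around which all weak-field solutions are healthy. We show that the $b_j$ vanish identically near $\psi_0$, and that $q>0$.

Take $\theta$ constant. Consider a point where $\phi=1$, all first derivatives vanish, $K={\rm diag}(\kappa_a)$, and the Hessian of $\psi$ is pure trace. The kinetic matrix of the vacuum is invertible. By the implicit function theorem, \eqref{Echi} and~\eqref{Epsi} can thus be solved for $\kappa_0+\kappa_1$ and $\Box\psi$. This leaves $\psi$, $\kappa_0-\kappa_1$, $\kappa_2$ and $\kappa_3$ free near their vacuum values. By local existence (Appendix~\ref{estimates}), all these values occur in weak-field solutions.

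For the null covector $\xi=(1,1,0,0)$, health implies $Z(\xi)\leq0$ by continuity. Since $Z_{\psi\psi}(\xi)=0$, the off-diagonal entry
\begin{equation}
Z_{\chi\psi}(\xi)=-(\kappa_0-\kappa_1)\left[b_2'+b_3'(\kappa_2+\kappa_3)\right]
\end{equation}
must vanish. Hence $b_2$ and $b_3$ are constant near $\psi_0$, and then
\begin{equation}
Z_{\chi\chi}(\xi)=-(\kappa_0-\kappa_1)\left[2b_1+2b_3+3b_2(\kappa_2+\kappa_3)+4b_3\kappa_2\kappa_3\right].
\end{equation}
The prefactor takes both signs, so the bracket vanishes on an open set of $(\psi,\kappa_2,\kappa_3)$. This forces $b_1=b_2=b_3=0$ near $\psi_0$. In the vacuum, \eqref{Echi} now reads $q=4(1+V)$, while $Z^{\mu\nu}_{\chi\chi}=(1+V)\eta^{\mu\nu}$. Therefore
\begin{equation}
q>0\,.
\end{equation}
This proves necessity. The tadpole is a Wess--Zumino term, invariant only up to a total derivative. That is why $q$ is the one coefficient in~\eqref{action} that cannot depend on $\psi$.

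Conversely, let $q=4$ and suppose that $V=b_j=0$ on an open arc of the $\psi$ circle, which we call the {\it vacuum arc}. There~\eqref{action} is the pure DBI action of an extremal brane, and all constant fields are vacua. Let $\hat g=g+\del\psi\del\psi+\del\theta\del\theta$. Then $Z(\xi)$ is $\hat g^{\mu\nu}\xi_\mu\xi_\nu$ times a positive matrix, namely the metric on the normal bundle. Because $\hat g-\phi^2\eta$ is positive semi-definite, the light cone of $\hat g$ lies within that of $\eta$. Thus {\it every} timelike brane in the vacuum arc is healthy. It also obeys the NEC, since its stress tensor contracted twice with a null $\xi$ is $-\phi^2\sqrt{-\hat g}\,\hat g^{\mu\nu}\xi_\mu\xi_\nu\geq0$.

\section{The Interpolating Solution}
\label{interp}

Fix a theory~\eqref{single} with $q>0$ and a ghost-free $1/t$ solution, and rescale its action so that $q=4$. Bars will denote its couplings and its background values. Following the strategy of~\cite{EJK}, we choose a trajectory and deduce the Lagrangian. The couplings are varied in such a way that $\mu=\nu=0$. By~\eqref{KG}, this diagonalizes the kinetic terms and gives the sound speeds in closed form.

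\subsection{Background}

{\it The incoming brane.} In the vacuum arc, both $\eps=\phi^4(\g\Gamma-1)$ and the angular momentum $J=\phi^3\Gamma\dot\psi$ are conserved. Take $0<\eps\leq1$ and $J=\sqrt{2\eps+\eps^2}$, and write $X=\eps\phi^{-4}$. Then
\begin{equation}
\Gamma^2=1+\frac{J^2}{\phi^6}\,,\qquad\g=\frac{1+X}{\Gamma}\,,\qquad\Gamma^2H^2=\frac{\eps(\phi^2-1)(2\phi^2-\eps)}{\phi^8}\,.
\label{free}
\end{equation}
The brane comes in as $\phi\simeq\sqrt{2\eps}\,|t|$ and turns around at the centrifugal barrier $\phi=1$, having swept a finite angle. As $t\to-\infty$, $\psi$ tends to a constant and all the other quantities in~\eqref{invariants} tend to zero. In this sense the solution starts in the vacuum. At the turning point $r=0$,
\begin{equation}
\g_r\equiv\frac{\dd\g}{\dd r}=\frac{\eps(2-\eps)}{(1+\eps)^2}\in\left(0,\tfrac13\right].
\label{slope0}
\end{equation}
We will modify the solution only on the outgoing branch, where $H>0$ and $\dot u=\g_r$.

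{\it The path in coupling space.} Let $\zeta(\g)$ be a smooth positive function on $[1,\gb]$ that equals $1$ near $\g=1$. Define
\begin{equation}
s(\g)=\g H^2\int_1^\g\frac{\zeta(y)-1}{y^2(y^2-1)^2}\,\dd y\,.
\label{sdef}
\end{equation}
With primes on $s$ and $\zeta$ denoting $\g$ derivatives, this gives
\begin{equation}
\zeta=1-(3\g^2-1)s+\g H^2s'\,,\qquad\zeta'=\g\left(H^2s''-6s\right).
\label{zeta}
\end{equation}
We require
\begin{equation}
\zeta(\gb)=\gb\bar F_\g\,,\qquad\zeta'(\gb)=\gb\bar F_{\g\g}\,,\qquad s(\gb)=\bar\sigma\,.
\label{match}
\end{equation}
Such a $\zeta$ always exists. Since $\bar F_\g>0$, we can meet the first two conditions with a positive function equal to $1$ on some interval $[1,\g_1]$. The weight in~\eqref{sdef} is not integrable at $y=1$. Adding a bump supported in $(1,\g_1)$, of magnitude at most $1/2$, can therefore shift $s(\gb)$ by any real amount. For the example~\eqref{example}, the conditions are $\zeta(2)=6$, $\zeta'(2)=84$ and $s(2)=-7$.

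Now set
\begin{equation}
b_1=s-\g s'+\tfrac12\g^2s''\,,\qquad b_2=\tfrac13\left(s'-\g s''\right),\qquad b_3=\tfrac16s''\,.
\label{bj}
\end{equation}
These couplings vanish near $\g=1$, and they give $(\sigma,\sigma_\g,\sigma_{\g\g})=(s,s',s'')$. Comparing~\eqref{zeta} and~\eqref{match} with~\eqref{Fder} at $F=0$ shows that $b_j=\bar b_j$ at $\gb$. Their time derivatives are
\begin{equation}
(\dot b_1,\dot b_2,\dot b_3)=\tfrac16s'''\dot\g\,(3\g^2,-2\g,1)\,,
\end{equation}
so $\mu=\nu=0$ by~\eqref{munu}.

{\it The trajectory.} Take $\eps\leq\min\zeta$. Choose a smooth non-decreasing function $\g(r)$ on $r\geq0$ that agrees with~\eqref{free} for small $r$, equals $\gb$ beyond some $r_1$, and obeys
\begin{equation}
\g_r\left(1+\frac{|\zeta'|}{\zeta}\right)<1\,,\qquad\g_r\frac{|\zeta'|}{\zeta}\leq3H^2\,.
\label{slow}
\end{equation}
Near $r=0$ these inequalities hold by~\eqref{slope0}, because $\zeta'=0$ there. Away from $\g=1$, they hold for any sufficiently small slope.

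Define $\rho(r)$ and $w(r)$ by
\begin{equation}
\rho=\ell+\frac{1+X-H^2s}{\g}\,,\qquad3\g w=4X+\g_r\mathcal Z\,,\qquad\mathcal Z\equiv\frac{\zeta+X}{\g}\,.
\label{design}
\end{equation}
Since $w>0$, we can solve~\eqref{rhow} for the remaining quantities:
\begin{equation}
\Gamma=\frac{w+\sqrt{w^2+4}}{2}\,,\qquad\frac{\dd\psi}{\dd r}=\frac1H\sqrt{\frac w\Gamma}\,,\qquad V=\rho-\Gamma\,.
\label{reconstruct}
\end{equation}
As $\dd\psi/\dd r>0$, this defines $V$ and $b_j$ as smooth functions of $\psi$. For small $r$, \eqref{design} reduces to $\rho=(1+X)/\g$ and $w=-\rho_r/3$, which reproduces~\eqref{free} with $V=0$. The new trajectory thus joins smoothly onto the incoming one.

From~\eqref{Fdef}, \eqref{Fder} and~\eqref{zeta} we obtain
\begin{equation}
F=X\,,\qquad F_\g=\mathcal Z\,,\qquad F_{\g\g}=\zeta'/\g\,.
\label{Fon}
\end{equation}
The second equation in~\eqref{design} is then exactly $E_\chi=0$, by~\eqref{homchi}. The energy~\eqref{energy} is constant and $\dot\psi\neq0$, so $E_\psi=0$ as well. We have an exact solution.

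{\it The final stage.} For $r\geq r_1$ we have $b_j=\bar b_j$ and, after a shift of $t$, $\phi=\alpha/(-t)$ exactly. Moreover $w=4X/3\gb$ and $\rho=\bar T+3w/4$. In terms of $\omega=\sqrt w\propto\phi^{-2}$, \eqref{reconstruct} becomes
\begin{equation}
\bar\psi-\psi=\frac1{2\bar H}\int_0^\omega\frac{\dd\omega}{\sqrt\Gamma}\,,\qquad V=\bar T+\frac34\omega^2-\Gamma\,.
\end{equation}
Here $\Gamma=1+\omega^2/2+\dots$ is even and analytic in $\omega$. Hence $V$ is even and analytic in $\psi-\bar\psi$ near $\bar\psi$, with
\begin{equation}
V=\bar T-1+\bar H^2(\psi-\bar\psi)^2+\dots
\label{minimum}
\end{equation}
We extend $V$ and $b_j$ by reflection about $\bar\psi$. They are then smooth and vanish outside a compact interval, so they define a theory on any sufficiently long circle. At $\psi=\bar\psi$ it reduces to the theory we started from.

\subsection{Quadratic action for fluctuations}

With $\mu=\nu=0$, the matrices~\eqref{KG} are diagonal. Equations~\eqref{design} and~\eqref{Fon} give
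\begin{equation}
\Kin_{\chi\chi}=\mathcal Z>0\,,\qquad\Gr_{\chi\chi}=\mathcal Z+\frac{\g_r\zeta'-4X-\g_r\mathcal Z}{3\g}=\mathcal Z+\frac13\frac{\dd\mathcal Z}{\dd r}\,.
\end{equation}
All three kinetic coefficients are positive, and the sound speeds are
\begin{equation}
c_\chi^2=\frac1{\g^2}\left(1+\frac13\frac{\dd\ln\mathcal Z}{\dd r}\right),\qquad c_\psi^2=c_\theta^2=\frac1{\g^2\Gamma^2}<1\,.
\label{speeds}
\end{equation}
Since $0<X\leq\zeta$, we have $0<4X/(\zeta+X)\leq2$. Together with~\eqref{slow}, this yields
\begin{equation}
-3<\frac{\dd\ln\mathcal Z}{\dd r}=\frac{\g_r\zeta'-4X}{\zeta+X}-\frac{\g_r}{\g}<3H^2\,,
\end{equation}
which is the statement $0<c_\chi^2<1$. On the incoming branch and at the turning point, all three speeds equal $1/(1+X)<1$. The solution is therefore strictly healthy at all times, and sufficiency is proved.

In the final stage, $\Gamma=1+O(\phi^{-4})$, and $\theta$ becomes a massless field on de Sitter space with expansion rate $\bar H$. Modes that freeze late have the scale invariant spectrum $P_\theta=(\gb^2-1)/2k^3$ found in~\cite{HJKM1}. The shift symmetry that protects it is exact throughout the evolution.

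\section{The Non-Linear Attractor}
\label{attractor}

Consider any theory~\eqref{action} in which the $b_j$ are constant near $\bar\psi$, with $V'(\bar\psi)=0$ and $V''(\bar\psi)=m^2>0$, and which has a ghost-free $1/t$ solution at $\bar\psi$. The sign of $q$ plays no role here. The theories of Sec.~\ref{interp} are of this type, with $m^2=2\bar H^2$. Setting $\psi=\bar\psi$ or $\theta={\rm const}$ is a consistent truncation, so the analysis also covers the pseudo-conformal and Genesis models of~\cite{HJKM1,HJKM2}. We shift $\bar\psi$ to zero.

At linear order, $\delta\phi/\bar\phi$ grows like $1/t$, and this growth is interpreted as a local time shift. To resum it, we use $z=1/\phi$ as the time coordinate and describe the brane by
\begin{equation}
t=-\alpha z+f(z,\vec x)\,.
\end{equation}
Late times correspond to $z\to0$. The background induced metric is $z^{-2}(-\dd z^2/\bar H^2+\dd\vec x^{\,2})$, and the linearization of~\eqref{Echi} is $\bar F_\g(\Box+4\bar H^2)\chi=0$, with $\chi=-\bar Hf/z$. The linearized equations are therefore
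\begin{equation}
f_{zz}-\frac4zf_z=\frac{\vec\nabla^2f}{\bar H^2}\,,\qquad
\psi_{zz}-\frac2z\psi_z+\frac{m^2\psi}{\bar H^2z^2}=\frac{\vec\nabla^2\psi}{\bar H^2}\,,
\label{linear}
\end{equation}
and $\theta$ obeys the second equation with $m=0$. In these variables there is no growing mode.

We measure the size of a perturbation by
\begin{equation}
U=(v,p_i,\psi)\,,\qquad v=(f_z,\,z\psi_z,\,z\theta_z)\,,\qquad p_i=(\del_if,\,z\del_i\psi,\,z\del_i\theta)\,.
\label{U}
\end{equation}
Let space be $\mathbb R^3$ or a fixed torus, let $\|\cdot\|_n$ be the $L^2$ Sobolev norm of order $n$, and fix $n\geq5$. In Appendix~\ref{estimates} we prove the following.

{\it There are constants $\delta_0,C,\Delta>0$, independent of $z_*\in(0,1]$, with this property. Smooth data at $z=z_*$ with $\|U\|_n=\delta\leq\delta_0$ evolve into a solution of the full equations on $0<z\leq z_*$. The quantities~\eqref{invariants} stay within $C\delta$ of their background values. There are functions $f_0(\vec x)$ and $\theta_0(\vec x)$, with $|\vec\nabla f_0|\leq C\delta$, such that as $z\to0$, uniformly in $\vec x$,}
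\begin{gather}
\phi=\frac{\alpha\sqrt{1-|\vec\nabla f_0|^2}}{f_0(\vec x)-t}\left(1+O(z^\Delta)\right),\qquad K^\mu{}_\nu=\gb\,\delta^\mu_\nu+O(z^\Delta)\,,\nonumber\\
\psi=O(z^\Delta)\,,\qquad\theta=\theta_0(\vec x)+O(z^\Delta)\,.
\label{asymptotics}
\end{gather}
The brane reaches the AdS boundary on the spacelike surface $t=f_0(\vec x)$. Near each point of that surface it approaches a boosted and translated copy of~\eqref{scaling}, and the spectator freezes. Strict health and NEC violation are open conditions on~\eqref{invariants}. For small $\delta_0$, the perturbed solution is thus strictly healthy throughout, and it violates the NEC if the background does.

This implies that the whole interpolating solution is stable on a torus. In its final stage $U=O(z^2)$, so $\|U\|_n<\delta_0/2$ at some $z_*$. Perturb the data at any earlier time by a small amount in a sufficiently high Sobolev norm. By continuous dependence, the solution remains healthy past the level set $z=z_*$ and has $\|U\|_n<\delta_0$ there. It is then healthy until it ends as in~\eqref{asymptotics}.

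\section{An Application: Genesis from Localized Data}
\label{local}

We now show that, in the theories of Sec.~\ref{interp}, the $1/t$ phase can be produced inside a bounded region surrounded by vacuum.

Choose a time $t_0$ far back on the incoming branch. We define a smooth family of homogeneous data at $t_0$, labeled by $\varrho\geq0$:
\begin{itemize}
\item For $\varrho\leq1$, take the data of the interpolating solution at $t_0$.
\item For $1\leq\varrho\leq2$, take its data at the earlier time $t_0-\Theta(\varrho)$, where the delay $\Theta$ rises from $0$ to $\Theta_{\max}$.
\item For $2\leq\varrho\leq3$, keep the fields fixed and scale the velocities down to zero.
\end{itemize}
For $\varrho\geq3$ the data are those of a single vacuum. The members with $\varrho\geq2$ have energy density at most $\eps$. In the vacuum arc, $(\g\Gamma)^{-2}=1-(\phi_t^2+\phi^2\psi_t^2)/\phi^4$, so energy conservation gives
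\begin{equation}
\phi_t^2+\phi^2\psi_t^2\leq2\eps\,.
\end{equation}
If $\Theta_{\max}$ is large enough, these members start at such large $\phi$ that they remain in the vacuum arc until $t=1$.

Place this family on a fixed torus that is much larger than the domain of dependence for the interval $t_0\leq t\leq1$. Each member has a neighborhood of data whose solutions are healthy until either $t=1$ or the brane reaches the boundary as in~\eqref{asymptotics}. For $\varrho\leq2$ this follows from Sec.~\ref{attractor}. For $\varrho\geq2$ it follows from continuous dependence and Sec.~\ref{vacua}. The family is compact, so the neighborhoods can be taken of uniform size.

Now define inhomogeneous data on $\mathbb R^3$ by setting $\varrho=|\vec x|/L$. On a ball of fixed radius about any point, they differ from one member of the family by $O(1/L)$ in every Sobolev norm. Cut off the difference outside that ball and transfer the data to the torus. For large $L$ they lie in one of the neighborhoods above. We take $\delta_0$ small, so that the surfaces $t=f_0(\vec x)$ are nearly horizontal and the domain of dependence of a point below such a surface lies entirely below it. By finite propagation speed and uniqueness, the local solutions agree on overlaps and define a single solution.

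This solution has the following properties:
\begin{enumerate}
\item Its initial data have finite energy, equal the vacuum outside a compact set, and obey the NEC. They lie entirely in the vacuum arc. The derivatives in~\eqref{invariants} can be made arbitrarily small by taking $|t_0|$ and then $L$ large.
\item It is healthy at every point with $t_0\leq t\leq1$, up to the spacelike surface on which the brane reaches the boundary. This includes the wall between the two phases.
\item In a central ball, whose radius grows without bound with $L$, it coincides with the interpolating solution for all $t_0\leq t<0$.
\end{enumerate}
The same argument applies to small perturbations of these data. They remain healthy and approach~\eqref{asymptotics} in the central ball. Genesis therefore arises from an open set of data, with no external source.

\section{Coupling to Gravity}
\label{gravity}

It remains to compute the pressure. We use the covariantization of~\cite{dRT,HJKM2}. One replaces $\eta_{\mu\nu}$ by a curved metric in the bulk line element, and writes the galileons in their Lovelock form,
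\begin{equation}
e_2\to\tfrac12R+6\,,\qquad e_3\to\tfrac12\left(3e_1-G^{\mu\nu}K_{\mu\nu}-e_3\right).
\end{equation}
Here $R$ and $G^{\mu\nu}$ belong to the induced metric. In AdS$_5$ both replacements are identities.

Consider the final stage, where $\g$ and the $b_j$ are constant. Take the metric $-\dd t^2+a^2\dd\vec x^{\,2}$ and work to first order in $\ln a$, at fixed $\phi(t)$ and $\psi(t)$. With $h=\dd\ln a/\dd t$, the trace $e_1$ changes by $3hH/\phi$, and the expansion rate of the brane changes by $h\g/\phi$. On the background, $K=\g\mathbf 1$ and $G=-3H^2\mathbf 1$, so
\begin{equation}
\delta\sum_jb_je_j=b_1\,\delta e_1+\tfrac12(b_2+\g b_3)\,\delta R\,.
\end{equation}
Using $R=6\dot H+12H^2$ and integrating by parts gives $\int\dd\tau\,\phi^3\delta R=6\int\dd t\,h\phi^3H$. The action per unit coordinate volume therefore changes by
\begin{equation}
\delta S=\int\dd t\left[3\phi^4\left(\frac q4+\frac{w-\rho+\ell}{\g}\right)\ln a+h\phi^3\frac H\g(\sigma+2b_1)\right]\equiv3\int\dd t\,P\ln a\,.
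\end{equation}
We integrate by parts once more, and use $F=X$ and $w=4X/3\g$. The result is
\begin{equation}
P=\frac{\alpha^2}{t^4}\left(\frac q4-2\bar b_1\right)+\frac{\eps}{3\gb^2}\,.
\label{pressure}
\end{equation}
At $\eps=0$ this agrees with the pressures in~\cite{HJKM1} and, through~\eqref{dictionary}, in~\cite{HJKM2}. If $\bar b_1>q/8$, then $\eps+P<0$ at late times, and the interpolating solution passes from satisfying the NEC to violating it. At leading order in $1/\Mp^2$, the Hubble rate $h$ then grows like $1/(-t)^3$.

The term $b_2R$ couples the brane non-minimally, so one might suspect that this conclusion depends on the choice of frame. For $b_3=0$, the tensor modes have kinetic coefficient $\Mp^2+b_2\g\phi^2$ and gradient coefficient $\Mp^2+b_2\phi^2/\g$. They take their standard form in a metric whose scale factor is, to first order,
\begin{equation}
\ln\tilde a=\ln a+\frac{b_2\phi^2}{4\Mp^2}\left(\g+\frac1\g\right).
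\end{equation}
On the $1/t$ solution,
\begin{equation}
-2\Mp^2\frac{\dd^2\ln\tilde a}{\dd t^2}=\frac{\alpha^2}{t^4}\left[\frac q4-2\bar b_1-3\bar b_2\left(\gb+\frac1\gb\right)\right].
\end{equation}
For the example~\eqref{example}, $q/4-2\bar b_1=-33$ and the square bracket equals $-3$. The NEC is violated in both frames.

\section{Conclusions}
\label{conclusions}

Full conformal invariance is compatible with a causal vacuum and with a stable, subluminal passage from that vacuum to Genesis. Within the class~\eqref{action}, the only obstruction is the sign of the Wess--Zumino coefficient $q$. The required sign is the one selected by forward-limit positivity in~\cite{HJKM2}. The end point is a non-linear attractor, it can be reached from localized data that obey the NEC, and it retains the shift-symmetric spectator of~\cite{HJKM1}.

These results have three limitations. First, they are classical. Section~\ref{vacua} shows that exact weak-field causality forces the $b_j$ to vanish on an interval, so they are smooth but cannot be analytic. We have not shown that this form is radiatively stable, or that it has a UV completion.

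Second, the theories are not healthy on all of their solutions, and no Genesis model in this class with $q>0$ can be. The argument of Sec.~\ref{vacua} also applies at a point where the brane is at rest, with $\psi$ near $\bar\psi$ and $\kappa_a$ near $\gb$. It shows that superluminal modes occur there unless all the $\bar b_j$ vanish. Such points lie near special conformal images of the $1/t$ solution, and these transformations do not preserve the light cone of $\eta_{\mu\nu}$ (see also~\cite{CST}). The solutions of Secs.~\ref{interp}--\ref{local} never visit them.

Third, gravity enters only as a small correction. At finite $\Mp$ it becomes important as $t\to0$, and also in the far past of the homogeneous solution, since $\eps\neq0$. We do not claim a geodesically complete cosmology, for which separate obstructions are known~\cite{LMR,Kobayashi}. A natural next step is to follow the localized solutions of Sec.~\ref{local} into the strongly gravitating regime, as Rubakov's proposal for creating a universe requires.

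\appendix
\section{Non-Linear Estimates}
\label{estimates}

We use the standard local theory of second order hyperbolic systems~\cite{HKM,Taylor}. Suppose that the coefficients $Z^{\mu\nu}_{IJ}$ of the linearized second derivatives are symmetric in $I,J$, that $-Z^{00}$ is positive, and that $Z^{ij}_{IJ}$ is a positive form on spatial gradients. Then smooth data have a unique local solution, which propagates at finite speed and depends continuously on the data. It can be continued as long as the fields stay bounded in $H^{n+1}$ and their time derivatives in $H^n$, for $n\geq5$, and the positivity stays uniform. The fully non-linear case reduces to the quasilinear one by differentiating the equations. These hypotheses hold near every homogeneous solution used above.

{\it Form of the equations.} Let $D=z\del_z$, $\Pi={\rm diag}(0,1,1)$ and $Q=(z\del_iv,\,z\del_ip_j)$. The definitions~\eqref{U} give
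\begin{equation}
Dp_i=\Pi p_i+z\del_iv\,,\qquad D\psi=v_\psi\,,
\label{Dp}
\end{equation}
where $v_\psi$ is the second component of $v$. By invariance under dilatations, translations and shifts of $\theta$, the rescaled field equations
\begin{equation}
\Psi=\left(z^5\frac{\delta S}{\delta f},\;z^4\frac{\delta S}{\delta\psi},\;z^4\frac{\delta S}{\delta\theta}\right)
\end{equation}
are smooth functions of $(U,Dv,Q)$, with no explicit dependence on $z$. Second derivatives enter as $z\del^2f$ and $z^2\del^2(\psi,\theta)$. With these weights, the symmetry of $Z$ makes the matrices
\begin{equation}
\mathsf A=-\frac{\del\Psi}{\del(Dv)}\,,\qquad\mathsf B^i=\frac{\del\Psi}{\del(z\del_iv)}\,,\qquad\mathsf C^{ij}=\mathsf C^{ji}=\frac{\del\Psi}{\del(z\del_ip_j)}
\end{equation}
symmetric. On the background,
\begin{equation}
\mathsf A_0={\rm diag}(\bar F_\g\bar H^3,\bar H,\bar H)\,,\qquad\mathsf B_0^i=0\,,\qquad\mathsf C_0^{ij}=\bar H^{-2}\mathsf A_0\,\delta^{ij}\,.
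\end{equation}
We can therefore solve $\Psi=0$ near the background in the form $Dv=W(U,Q)$. By~\eqref{linear},
\begin{equation}
W=\Lambda v-\frac{m^2}{\bar H^2}\psi\,\mathbf e+\frac{z\del_ip_i}{\bar H^2}+O\big(|U|^2+|Q|^2\big)\,,
\label{W}
\end{equation}
where $\Lambda={\rm diag}(4,3,3)$ and $\mathbf e=(0,1,0)$.

Set $\mathcal N(z)=\|U\|_{n-1}+z\|U\|_n$. This controls $\|(U,Q)\|_{n-1}$, and hence the $C^1$ norm of $(U,Q)$. Assume that $\mathcal N$ is less than a small constant on an interval $[z,z_*]$. Below, $C$ denotes constants independent of $z$, $z_*$ and $\delta$.

{\it Top order.} Apply a spatial derivative $\del^\beta$, with $|\beta|\leq n$, to $Dv=W$, and multiply by $\mathsf A$:
\begin{equation}
\mathsf A\,D\del^\beta v=\mathsf B^iz\del_i\del^\beta v+\mathsf C^{ij}z\del_i\del^\beta p_j+\mathsf A_0\Lambda\,\del^\beta v-\frac{m^2}{\bar H}\del^\beta\psi\,\mathbf e+\mathcal R_\beta\,.
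\label{commuted}
\end{equation}
For $\mathcal Y=(U,Q)$ and $|\beta|\geq1$, the Moser estimate~\cite{Taylor} reads
\begin{equation}
\|\del^\beta W(\mathcal Y)-W'(\mathcal Y)\del^\beta\mathcal Y\|_0\leq C\|\vec\nabla\mathcal Y\|_{L^\infty}\|\mathcal Y\|_{n-1}\,.
\end{equation}
We also have $\|\mathcal Y\|_{n-1}\leq C\|U\|_n$, and $\mathsf AW_U$ differs from its background value by $O(\mathcal N)$. Hence $\|\mathcal R_\beta\|_0\leq C\mathcal N\|U\|_n$. For $\beta=0$ the same bound follows from Taylor's theorem.

The energy
\begin{equation}
\mathcal E=\sum_{|\beta|\leq n}\int\dd^3x\left[\del^\beta v\cdot\mathsf A\,\del^\beta v+\del^\beta p_i\cdot\mathsf C^{ij}\del^\beta p_j+\frac{m^2}{\bar H}(\del^\beta\psi)^2\right]
\end{equation}
is equivalent to $\|U\|_n^2$. We compute $D\mathcal E$ using~\eqref{Dp} and~\eqref{commuted}. By symmetry, the terms with $n+1$ derivatives integrate by parts onto $z\del_i\mathsf B^i$ and $z\del_i\mathsf C^{ij}$, which are $O(\mathcal N)$. The mass terms cancel. The matrices $D\mathsf A$ and $D\mathsf C^{ij}$ are $O(\mathcal N)$, because $DU$ and $DQ$ are expressed through $(U,Q)$ and their first spatial derivatives. The remaining leading terms are the non-negative forms built from $\mathsf A_0\Lambda$ and $\mathsf C_0^{ij}\Pi$. Thus
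\begin{equation}
D\mathcal E\geq-C\mathcal N\mathcal E\geq-\mathcal E\,.
\end{equation}
Integrating towards smaller $z$, with $\hat z=z/z_*$, we obtain
\begin{equation}
\|U\|_n\leq C\delta\,\hat z^{-1/2}\,,\qquad\|Q\|_{n-1}+z\|U\|_n\leq C\delta\,\hat z^{1/2}\,.
\label{top}
\end{equation}

{\it Lower order.} The source $z\del_iv$ in~\eqref{Dp} is integrable with respect to $\dd z/z$, by~\eqref{top}. Hence $\|p\|_{n-1}\leq C\delta$. For $Y=(v,\psi)$, equations~\eqref{Dp} and~\eqref{W} give
\begin{equation}
DY=\mathsf MY+\mathcal S\,,\qquad\|\mathcal S\|_{n-1}\leq C\big(\delta\,\hat z^{1/2}+\mathcal N^2\big)\,.
\end{equation}
The eigenvalues of the constant matrix $\mathsf M$ are $4$, $3$, and the two roots of $\lambda^2-3\lambda+m^2/\bar H^2$. All have positive real part, so solutions of $DY=\mathsf MY$ decay as a positive power of $z$. Duhamel's formula then yields
\begin{equation}
\sup\mathcal N\leq C\big(\delta+\sup\mathcal N^2\big)\,.
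\end{equation}
For small $\delta$ this gives $\mathcal N\leq2C\delta$, which improves on our assumption. By continuity and the continuation criterion, the solution exists on all of $0<z\leq z_*$. The quantities~\eqref{invariants} are smooth functions of $(U,Dv,Q)$, so they stay within $O(\delta)$ of their background values.

{\it Asymptotics.} Since $f_z$ is bounded, $f$ has a limit $f_0$ as $z\to0$. By~\eqref{Dp} and~\eqref{top}, $p_i=(\del_if_0,0,0)+O(\hat z^{1/2})$. At each fixed $\vec x$ we therefore have
\begin{equation}
DY=\mathcal F(Y;\vec\nabla f_0)+O(\hat z^{1/2})\,,
\end{equation}
where $\mathcal F$ is $(W,v_\psi)$ evaluated at $Q=0$ and $p_i=(\del_if_0,0,0)$.

For any constant $\vec k$ with $|\vec k|<1$, the boosted $1/t$ solution $t=\vec k\cdot\vec x-\alpha z\sqrt{1-|\vec k|^2}$, with $\psi=0$ and constant $\theta$, is exact and has $Q=0$. Taking $\vec k=\vec\nabla f_0(\vec x)$ provides a zero $Y_0$ of $\mathcal F$. Consequently
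\begin{equation}
D(Y-Y_0)=\big(\mathsf M+O(\delta)\big)(Y-Y_0)+O(\hat z^{1/2})\,.
\end{equation}
Fix $0<\Delta<1/2$ below the real parts of the eigenvalues of $\mathsf M$. For small $\delta_0$, Gr\"onwall's inequality gives $Y-Y_0=O(\hat z^\Delta)$. Thus $(U,Dv,Q)$ converges at this rate to its value on the boosted solution, which proves the statements about $K^\mu{}_\nu$ and $\psi$ in~\eqref{asymptotics}. Integrating $f_z$ and $D\theta=O(\hat z^\Delta)$ from $z=0$ proves those about $\phi$ and $\theta$.

\end{document}
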